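# Finite groups acting freely on Calabi-Yau complete intersections in products of projective spaces

Claude

*Autonomous unpublished manuscript*

Beauville's threefold with quaternionic fundamental group [Be] is the quotient of a complete intersection by a group of linear transformations. Applied in products of projective spaces, the same method has produced many more examples [C-D], and in dimension 3 Braun listed them by a computer search [Br1]. In this note I determine which groups can act in this way, in all dimensions at once. They are all solvable, and their order has at most three prime factors. Three primes occur only for the cyclic groups $\mathbf Z_{2pq}$, and I construct Calabi-Yau manifolds with these fundamental groups.

## 1. The result

Let $\mathbf P=\prod\mathbf P(V_i)$, where $V_i$ is the space of linear forms on the $i$-th factor, of dimension $n_i\ge2$. Let $X\subset \mathbf P$ be defined by equations $f_s$, of degree $a_{is}$ on the $i$-th factor. The *diagram* $\Gamma$ (see [C-D]) is the graph whose vertices are the factors and the equations, with $a_{is}$ edges between $i$ and $s$.

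I call $X$ a *CICY* if its codimension is the number of equations, $\sum_s a_{is}=n_i$ for all $i$, and $\Gamma$ is connected. It may be singular or reducible. Its dimension is $b_1(\Gamma)-1$. A finite group $G\subset\operatorname{Aut}(\mathbf P)$ acts *linearly* on $X$ if it preserves the ideal $(f_s)$; it may permute the factors.

Write $\Omega$ for the subgroup of $G$ generated by the elements of prime order, and $E_p$ for the Heisenberg group of order $p^3$ and exponent $p$.

**Theorem 1.** — *A nontrivial finite group $G$ acts linearly and freely on some CICY of dimension $\ge3$ if and only if one of the following holds, $p$ and $q$ being distinct primes:*

(a) *$G$ is a $p$-group, and either $\Omega$ is Abelian, or $p\ge5$ and $\Omega\cong E_p$;*

(b) *$\Omega\cong\mathbf Z_{pq}$;*

(c) *$G\cong(\mathbf Z_p)^2\times\mathbf Z_q$, with $pq\ne6$;*

(d) *$G\cong\mathbf Z_{2pq}$, with $p$ and $q$ odd.*

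By Burnside's $p^aq^b$ theorem, all these groups are solvable.

**Theorem 2.** — *In case* (d), *$X$ can be chosen smooth and simply connected, of dimension $pq-p-q$. It can also be chosen smooth and simply connected in case* (c) *when $p=2$, in case* (b) *when $|G|$ is even, and in case* (a) *when $\Omega$ is Abelian.*

The quotient $X/G$ is then a Calabi-Yau manifold with fundamental group $G$ and holonomy $\mathrm{SU}(d)$, where $d=\dim X$. Indeed, since $\Gamma$ is connected, each intermediate summand of the Koszul complex has degree strictly between $-n_i$ and $0$ on some factor. Hence $H^k(X,\mathcal O_X)=0$ for $0<k<d$, and the holomorphic Lefschetz formula shows that $G$ preserves the volume form.

Until §5, $G$ acts linearly and freely on a CICY of dimension $\ge3$. The lifts of the elements of $G$ to $\bigoplus V_i$ form a reductive group, so we may assume that they preserve the span of the $f_s$. Call two equations *twins* if they have the same multidegree. Number the equations of each multidegree, and let $G$ act on $\Gamma$ preserving these numbers. For a given lift $\tilde g$ of $g$, we can then choose the $f_s$ so that $\tilde gf_s$ is proportional to $f_{gs}$.

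After repeatedly eliminating linear equations and factors reduced to a point, we may also assume that *every vertex of $\Gamma$ has degree $\ge2$*.

## 2. Fixed points

Fix $g\ne1$ in $G$. The vertices of the quotient diagram $\Gamma_g$ are the $g$-orbits $O$ of factors and $\sigma$ of equations; I still call them factors and equations. There are $b_{O\sigma}=\sum_{s\in\sigma}a_{is}$ edges between $O$ and $\sigma$, where $i\in O$. Let $\chi_O(u)$ be the characteristic polynomial of $\tilde g^{|O|}$ on $V_i$; it has degree $\sum_\sigma b_{O\sigma}$. Define $c_\sigma$ by $\tilde g^{|\sigma|}f_s=c_\sigma f_s$ for $s\in\sigma$.

Choose a root $\lambda_O$ of each $\chi_O$, of multiplicity $m_O$. This choice determines a component $F=\prod\mathbf P^{m_O-1}$ of the fixed locus of $g$ in $\mathbf P$. The equations of an orbit $\sigma$ have the same zeros on $F$. They vanish identically there unless
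$$\prod_O\lambda_O^{\,b_{O\sigma}}=c_\sigma ,$$
in which case I call $\sigma$ *active*.

Suppose each active equation can be *assigned* to an adjacent factor, with $O$ accepting at most $m_O-1$ of them. Then the product of their classes in $H^*(F)$ is nonzero, so $F$ meets $X$. Since $g$ acts freely, *this never happens*. On the other hand, almost all the equations can be assigned.

**Lemma 1.** — *Let $A$ be a set of factors and $\Sigma$ a set of equations. Assume that each factor of $A$ is joined to $\Sigma$ by a path whose factors lie in $A$. Let $\Sigma'$ be the set of equations adjacent to $A$ and not in $\Sigma$, and suppose that $\lambda_O$ is given for the neighbours of $\Sigma'$ outside $A$. Then one can choose the $\lambda_O$ for $O\in A$, and assign to $A$ all the active equations of $\Sigma'$.*

Order $A$ by decreasing distance to $\Sigma$ along such paths. Put each equation of $\Sigma'$ in the charge of its last neighbour in $A$. When the turn of $O$ comes, each equation in its charge is active exactly when $\lambda_O$ is a root of a certain binomial $u^{b_{O\sigma}}-c$. The first equation on a shortest path from $O$ to $\Sigma$ is not in its charge, so the product of these binomials has degree $<\deg\chi_O$. Hence some root of $\chi_O$, of multiplicity $m_O$, is a root of fewer than $m_O$ of them. ∎

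Let $B$ be a nonempty set of factors which is *connected*, meaning that with the adjacent equations it forms a connected graph. Apply Lemma 1 to the complement of $B$, with $\Sigma$ the set of equations adjacent to $B$. Absorb the resulting $\lambda$'s into the constants $c_\sigma$; this does not change $c_\sigma$ if $\sigma$ has no neighbour outside $B$.

Call an equation of $\Sigma$ *private* if it has one neighbour in $B$, and *shared* otherwise. For $O\in B$, let $Q_O$ be the product of the binomials $u^{b_{O\sigma}}-c_\sigma$ over its private equations.

A choice of roots on $B-\{O\}$ is *admissible* if the active equations of $\Sigma$ not adjacent to $O$ can be assigned to $B-\{O\}$. Such choices exist by Lemma 1. For any of them,
$$\chi_O=Q_OR_O,\qquad R_O=\prod_{\sigma\text{ shared, adjacent to }O}\Big(u^{b_{O\sigma}}-c_\sigma\prod_{O'\in B-\{O\}}\lambda_{O'}^{-b_{O'\sigma}}\Big).\tag{1}$$
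Indeed $\chi_O$ must divide $Q_OR_O$, since otherwise we could complete the assignment, and the degrees agree. In particular $R_O$ does not depend on the choice. If $\lambda_O$ is a root of $R_O$, then $O$ can accept all its active private equations.

In what follows a *cycle* has at least four vertices.

**Lemma 2.** — (i) *If $B=\{O\}$, then $\chi_O$ is the product of the $u^{b_{O\sigma}}-c_\sigma$ over the adjacent equations.*

(ii) *If $B-\{O\}$ is nonempty and connected, $R_O$ has simple roots.*

(iii) *If $B=\{O,O'\}$ has $r$ shared equations, all attached by simple edges, then $R_O$ has the form $u^r-c$, and the $r$ constants $c_\sigma$ are distinct.*

(iv) *If $B$ and its shared equations form a cycle with simple edges, each $R_O$ has the form $u^2-c$.*

Assertion (i) is a case of (1). For (ii), take for $\lambda_O$ a multiple root of $R_O$. Then $O$ accepts its active private equations and also one shared equation $\sigma$. Lemma 1, applied to $B-\{O\}$ and $\{\sigma\}$, completes the assignment, a contradiction.

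In (iii), $R_{O'}$ has $r$ distinct roots $\lambda'$, and for each of them the roots of $R_O$ are the $c_\sigma/\lambda'$. These $r$ distinct numbers are therefore permuted by $r$ distinct homotheties, so they form a coset of $\mu_r$.

In (iv), let $O_1,\dots,O_k$ be the factors in cyclic order. By (iii) we may assume $k\ge3$. Each $R_j=R_{O_j}$ has two distinct roots. Starting from either root $\lambda$ of $R_2$, choose successively roots of $R_3,\dots,R_k$ making the intermediate equations inactive. By (1), $c/\lambda$ is a root of $R_1$, where $c$ is the constant of the equation joining $O_1$ and $O_2$. The same holds all around the cycle.

We can therefore write the roots of $R_j$ as $\beta_j$ and $\rho\beta_j$, with $\rho\neq1$ independent of $j$. If $\rho\ne-1$, the constants must be $\rho\beta_j\beta_{j+1}$. The choice $\lambda_{O_j}=\beta_j$ then makes all shared equations inactive, a contradiction. ∎

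I will use the following standard remark.

**Lemma 3.** — *If all nontrivial elements of a finite subgroup of $\mathrm{PGL}_n$ have trace zero, its order divides $n^2$.*

Indeed $\operatorname{End}(\mathbf C^n)$ is a multiple of the regular representation. ∎

## 3. Elements of prime order

A *block* of a graph is a maximal connected subgraph with no cut vertex of its own. It is a simple edge, a multiple edge, or it contains a cycle; in the last case I call it *large*. The *$p$-fold* of a tree $\tau$ is the union of $p$ copies of $\tau$, with corresponding leaves identified.

**Proposition.** — *Let $g$ have prime order $p$. Every multiple edge of $\Gamma$ is a block, has multiplicity $p$, and has its ends fixed by $g$. Every large block $D$ is stable under $g$, and the action is of one of two types.*

(I) *$g$ fixes $D$ pointwise, and each factor of $D$ has exactly $p$ edges in $D$. If $p$ is odd, $D$ is a complete bipartite graph with exactly $p$ equations.*

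(II) *$D$ is the $p$-fold of a tree, and $g$ permutes the copies cyclically.*

If $|O|=p$, then $\chi_O$ has a single root. If $|O|=1$, its roots have the same $p$-th power. By Lemma 2(i), a nonzero $b_{O\sigma}$ equals $1$ in the first case, and $1$ or $p$ in the second. This gives the multiplicity of a multiple edge of $\Gamma$, and shows that its ends are fixed.

Apply Lemma 2(ii) to the set of factors of a large block of $\Gamma_g$. Each $R_O$ has simple roots, and its degree is the number of edges at $O$ in the block. So $O$ is a fixed factor, with at most $p$ edges in the block. As it has at least two neighbours there, these edges are simple, and hence the neighbours are fixed equations. For $p=2$ this is the description (I).

Let $p$ be odd. By Lemma 2(iii), two factors of the block which share at least two equations share $p$ of them. They then have the same neighbours in the block. Keep only one factor from each such class. The remaining graph has no cycle of length 4. A shortest cycle in it would satisfy the hypothesis of Lemma 2(iv), and give two opposite roots with the same $p$-th power. So this graph is a tree. It has only one factor, since otherwise an equation would disconnect the block. This gives (I).

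Finally, the non-fixed orbits lie on no cycle of $\Gamma_g$. A connected component of the subgraph they span, together with the adjacent fixed vertices, is therefore a tree $\tau$ (ignoring multiplicities). Its edges are bridges, and its leaves are exactly those fixed vertices. Its inverse image in $\Gamma$ is the $p$-fold of $\tau$, and is a block. The other blocks of $\Gamma$ consist of fixed vertices and are blocks of $\Gamma_g$. ∎

In type II, $g$ fixes no edge of $D$, its fixed vertices have degree $p$ in $D$, and it has no nonzero invariant in $H_1(D,\mathbf C)$.

## 4. The possible groups

The graph $\Gamma$ has an *end block*, that is, a block containing at most one cut vertex of $\Gamma$. This block is not a simple edge.

In 4.1 and 4.2, I suppose that some end block $D$ is large. Let $v$ be its cut vertex, if there is one. The stabilizer $H$ of $D$ contains $\Omega$ and fixes $v$. Let $N\subset H$ be the subgroup fixing $D$ pointwise.

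**4.1.** Suppose that $D$ is complete bipartite with $p$ equations, that at least two of them have no neighbour outside $D$, and that $N$ has an element of prime order $p$. By the Proposition, this happens whenever $N$ has an element of odd prime order.

The equations of $D$ other than $v$ are twins. They span a space $W$ of dimension $\ge2$, equal to $p$ or $p-1$. The group $H$ fixes all $p$ equations as vertices.

By Lemma 2(iii), each $g\ne1$ in $N$ has distinct eigenvalues on $W$. It has characteristic polynomial $u^p-c$ on $V_i$, for any factor $i\ne v$ of $D$. By Lemma 3, $N$ is $\mathbf Z_p$ or $(\mathbf Z_p)^2$. If $\Omega=N$ we are in case (a).

Otherwise let $\kappa\notin N$ have prime order $q$. It is of type II, so $D$ has $q$ factors, permuted cyclically, and none of them is $v$. Lemma 2(i) shows that $\tilde\kappa$ is a scalar on $W$. The kernel $H_0$ of $H\to\mathrm{PGL}(W)$ meets $N$ trivially, so it embeds in $\mathfrak S_q$. Its elements of prime order all have order $q$, so $H_0\cong\mathbf Z_q$ and $\Omega=N\times H_0$. If $q=p$ or $|N|=p$, we are in case (a) or (b).

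Suppose $q\ne p$ and $|N|=p^2$. If $\dim W=p-1$, the projective representation of $N$ on $W$ is diagonalizable. The ratio of two eigenvalues then embeds $N$ in $\mathbf C^*$, which is absurd. So there is no cut vertex: $\Gamma=D$ and $G=H$. By Lemma 2(iii), each nontrivial element of the stabilizer of a factor $i$ has trace zero on $V_i$. This stabilizer is therefore $N$, and $G=N\times H_0$. Since $\dim X=pq-p-q\ge3$, we are in case (c).

**4.2.** Now suppose that 4.1 does not apply. Then $N$ is a 2-group, and all elements of odd prime order are of type II.

*The pointwise stabilizer in $H$ of any cycle of $D$ is $N$.* Let $g\ne1$ fix the cycle. Its powers of prime order are of type I, so every factor has two edges in $D$. By Lemma 2(iv), $g$ acts as a nontrivial involution on the line $\mathbf P(V_i)$, for each factor $i\ne v$ of the cycle. The stabilizer thus has exponent 2, and its nontrivial elements are of type I, which proves the claim. We also see that $N$ is trivial, $\mathbf Z_2$ or $(\mathbf Z_2)^2$, and that it acts faithfully on each factor $i\ne v$ of $D$.

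*The involutions.* All involutions of type II induce the same automorphism of $D$. If $D$ is a cycle, then $v$ exists, and this automorphism is the reflection fixing $v$. Otherwise the product of two of them is trivial on $H_1(D)$. It therefore fixes pointwise two cycles meeting along a path, and lies in $N$. So the group $M$ generated by the involutions contains $N$ with index $\le2$.

I claim that $M$ is Abelian. If not, $|N|=4$, and $M$ contains an element $g$ of order 4 which exchanges the two halves of $D$. Choose a leaf $x\ne v$.

- If $x$ is a factor, Lemma 2(i) gives $\chi_x=u^2-c$. Then $g^2\in N$ acts trivially on this factor, which is impossible.
- If $x$ is an equation, $f_x$ is a bilinear form on two lines $i$ and $gi$. It has no twin, since $b_1(\Gamma)>1$. Let $\pm\alpha$ be the eigenvalues of $\tilde g^2$ on $V_i$, with eigenvectors $e_\pm$. By Lemma 2(i), $c_x=\pm\alpha$. The eigenvalues of $\tilde g$ on $V_i\otimes V_{gi}$ are $\pm\alpha$ and $\pm\sqrt{-1}\,\alpha$, so $f_x$ is proportional to $e_\pm\cdot\tilde ge_\pm$. Then $N$ fixes a point of $\mathbf P(V_i)$, which a Klein group does not do.

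This settles the case of 2-groups.

*The odd primes.* Let an odd prime $p$ divide $|G|$, so that $D$ is the $p$-fold of a tree $\tau$. First, $|N|\le2$. Otherwise a leaf $x\ne v$ is an equation adjacent to $p$ lines. The commutator of lifts of two generators of $N$ acts by $-1$ on the coordinates of each line, hence by $-1$ on the span of $f_x$ and its twins. This span cannot have dimension one. So $x$ has a twin and $\Gamma$ is the complete bipartite graph $K_{2,p}$, a case covered by 4.1.

Let $D'$ be obtained from $D$ by suppressing the vertices of degree 2. There are three possibilities:

- $\tau$ is a path, and $D'$ consists of two vertices joined by $p$ edges;
- $\tau$ has one branch vertex and $\ell$ leaves, and $D'=K_{p,\ell}$;
- $\tau$ has several branch vertices. Then some two leaves have the same neighbours in $D'$, and any two vertices with the same neighbours are leaves.

If a second odd prime $q$ divides $|G|$, comparing the two descriptions gives $D'=K_{p,q}$. Hence *at most two odd primes divide $|G|$*.

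Choose two leaves $x,y$: the two vertices of $D'$ in the first case, and two with the same neighbours otherwise. All elements of order $p$ fix $x$ and $y$. This is clear from the list unless $D'=K_{p,p}$. In that case, the $p$-subgroups of $H$ act freely on $H_1(D,\mathbf C)-\{0\}$, so they are cyclic. The subgroups of order $p$ are therefore conjugate under the subgroup preserving the two sides, and have the same leaves.

Let $J$ be the group generated by the elements of order $p$. It fixes a vertex of degree $p$, so no other odd prime divides its order, and it is solvable by Burnside's theorem. It permutes the $p$ copies of the path from $x$ to $y$. Its image in $\mathfrak S_p$ is solvable and generated by $p$-cycles, so it has order $p$ by Galois's theorem. The kernel lies in $N$, so it is central of order $\le2$. Thus $J\cong\mathbf Z_p$.

*Conclusion.* The group $\Omega$ is the product of $M$ and one or two cyclic groups of odd prime order. If there is an involution of type II, then $D$ is planar. It then contains no subdivision of $K_{3,3}$, and $\tau$ is a path. So we are in case (a) or (b), except when

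- $\Omega=(\mathbf Z_2)^2\times\mathbf Z_p$, and $D'$ has two vertices, exchanged by $M$; or
- $\Omega=\mathbf Z_{2pq}$ and $D'=K_{p,q}$.

In both cases $N\ne1$ and $\Omega$ fixes no vertex. Hence $\Gamma=D$, $G=H$, and all factors are lines. Let $G_e$ be the pointwise stabilizer of an edge $e$ of $D'$; then $G=\Omega\,G_e$. For $g\ne1$ in $G_e$, the path $e$ lies on a cycle of $\Gamma_g$. By Lemma 2(iv), $g$ acts as a nontrivial involution on each factor of $e$. So $G_e$ has exponent 2, and $G=\Omega$. We are in case (c), with $p\ge5$ because $\dim X=p-2$, or in case (d).

**4.3.** It remains to treat the case where all end blocks are multiple edges. Then $G$ is a $p$-group. If some factor has only one neighbour, Lemmas 2(i) and 3 show that $|\Omega|$ divides $p^2$, and we are done.

Otherwise each end block contains a *pure* equation, that is, one involving a single factor. Delete all pure equations. What remains is a single factor, or has an end block. In the second case some vertex of that block, other than its cut vertex, carried a pure equation.

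By the Proposition, we obtain a factor $i$, fixed by $\Omega$, with $k\ge1$ pure equations and $b\in\{0,1,p\}$ other edges, these lying in a single block. Put $V=V_i$, so that $\dim V=pk+b$. Let $W\subset S^pV$ be the span of its pure equations.

By Lemma 2(i) and (ii), an element of order $p$ acts on $W$ by a scalar $c$. According as $b=0$, $1$ or $p$, its characteristic polynomial on $V$ is
$$(u^p-c)^k,\qquad (u^p-c)^k(u-\gamma),\qquad (u^p-c)^{k+1}.$$
So $\Omega$ embeds in $\mathrm{PGL}(V)$. Let $\tilde\Omega\subset \mathrm{GL}(V)$ be the group of lifts acting trivially on $W$; it is an extension of $\Omega$ by $\mu_p$.

By Lemma 2(i), $(u^p-1)^k$ divides the characteristic polynomial of every non-scalar $\tilde g\in\tilde\Omega$. If $g$ has order $p^2$, the eigenvalue $1$ of $\tilde g^p$ gives $pk\le k+1$, so $p=2$ and $k=1$.

Suppose $\Omega$ is not Abelian. If $p=2$, it contains involutions $g_1,g_2$ whose product $g$ has order 4, so $k=1$. The eigenvalues of $\tilde g=\tilde g_1\tilde g_2$ are $1$, $-1$ and $b\ge1$ square roots of $-1$. Since $\tilde g$ is conjugate to its inverse, $b=2$ and $\det\tilde g=-1$. But $\det\tilde g_1=\det\tilde g_2=1$, a contradiction. So $p$ is odd, $\tilde\Omega$ has exponent $p$, and $\Omega$ contains a subgroup $E\cong E_p$.

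Let $Z\subset\mathbf P(V)$ be the zero locus of $W$. I claim:

$(*)$ *An element $g$ of order $p$ has only finitely many fixed points on $Z$.*

This is clear if $b=0$, since then $Z=X$. Otherwise, suppose $g$ fixes pointwise an irreducible curve $C\subset Z$, and take the corresponding eigenvalue at $i$. Let $\sigma$ be a non-pure neighbour of $i$. Apply Lemma 1 to all the other factors, with $\Sigma=\{\sigma\}$, and assign $\sigma$ to $C$. The intersection argument of §2, on $C\times\prod_{O\neq\{i\}}\mathbf P^{m_O-1}$, gives a fixed point on $X$. This proves $(*)$.

Let $z$ generate the centre of $E$. The homomorphism $g\mapsto[\tilde g,\tilde z]$ from $E$ to $\mu_p$ kills a subgroup $A\ni z$ of order $p^2$, whose inverse image $\tilde A$ is Abelian. Choose $a\in E-A$, and a weight space $U\subset V^*$ of $\tilde A$ with $\tilde aU\ne U$. The ratio of the two weights is a character of $A$. It has a nontrivial kernel, so $U\oplus\tilde aU$ lies in an eigenspace of an element of order $p$.

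For $f\in W$, invariance under $\tilde A$ gives $f(x+y)=f(x)+f(y)$ for $x\in U$ and $y\in\tilde aU$. As $p$ is odd, $f(x-\tilde ax)=0$ for all $x\in U$. By $(*)$, $\dim U=1$.

If $b=1$, then $V\otimes\det^{-1}$ is a representation of $E$ with trace $1$ away from the identity. It contains the regular representation, so $\dim U\ge p$. Hence $b\ne1$, all nontrivial elements of $\Omega$ have trace zero, and $\dim V=p^2\dim U=p^2$.

This excludes $p=3$. Indeed a group of exponent 3 with two generators has order $\le27$, so $E$ would lift to $\mathrm{GL}(V)$, and $27$ would divide $\dim V$.

So $p\ge5$, and $|\Omega|$ divides $p^4$ by Lemma 3. Suppose $|\Omega|=p^4$. Then $V$ is irreducible. Take a central element of order $p$ in $\Omega$, and an eigenspace $U'\subset V^*$ of a lift; it has dimension $p$. By Clifford's theorem its stabilizer in $\tilde\Omega$ acts irreducibly on it. The image of this stabilizer in $\mathrm{GL}(U')$ is non-Abelian of exponent $p$, so it contains the standard Heisenberg group.

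Now the Heisenberg invariants of degree $p$ have infinitely many common zeros in $\mathbf P^{p-1}$. To see this, restrict them to an invariant elliptic normal curve $C$ of degree $p$. They descend to sections of a line bundle of degree 1 on $C/C[p]$, so they have $p^2$ common zeros on $C$, forming one orbit. There are infinitely many such curves. Two of them meet in at most $2p$ points, as they are cut out by quadrics, so these orbits are distinct. This contradicts $(*)$. Hence $\Omega=E$, and the conditions of Theorem 1 are necessary. ∎

## 5. The examples

**5.1. End of the proof of Theorem 1.** I first reduce cases (a) and (b) to $G=\Omega$. Suppose $\Omega$ acts linearly and freely on a CICY $Y\cap\{s=0\}$, where the equations of $Y$ span a stable subspace, and $s$ is semi-invariant and ample. The group $G$ acts linearly on the variety $Y^{[G:\Omega]}$ of $\Omega$-equivariant maps $G\to Y$, hence on $Y^n$ for every multiple $n$ of $[G:\Omega]$. The subgroup $\Omega$ acts on each factor, through an automorphism of $\Omega$. So $\Omega$, and therefore $G$, acts freely on the CICY $\prod s(y_j)=0$ in $Y^n$.

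For $(\mathbf Z_p)^k$, use the regular representation, with eigencoordinates $x_\chi$, and take $p^{k-1}$ general linear combinations of the $x_\chi^p$. They have no common zero on the fixed spaces, which have dimension $p^{k-1}-1$.

For $(\mathbf Z_p)^2\times\mathbf Z_q$, let $(\mathbf Z_p)^2$ act diagonally on $(\mathbf P^{p-1})^q$ by the Heisenberg representation, and let $\mathbf Z_q$ permute the factors. The symmetric multilinear forms are a sum of copies of one irreducible projective representation $W$, of dimension $p$. Take a general copy as the space of equations. The copy spanned by the monomials $\prod_jx^{(j)}_k$ defines a complete intersection which misses the diagonal. Given a subgroup of order $p$, choose Heisenberg coordinates which diagonalize it. The sums of all monomials of each weight then span a copy with no zero at its fixed points. So a general copy has all these properties. This gives (c), and also the required action of $\mathbf Z_{pq}$, including $pq=6$.

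For $E_p$ with $p\ge5$, take coordinates $y_w$ indexed by $w\in\mathbf F_p^2$. Let $\tilde E$ be generated by the permutation $\alpha(x,t)=(x+1,t+x)$ and the maps $y_w\mapsto\zeta^{\ell(w)}y_w$, where $\ell$ is affine and $\zeta$ is a primitive $p$-th root of unity. An affine function sums to zero on each $\alpha$-orbit, so $\tilde E$ has exponent $p$. Also $\tilde E/\mu_p\cong E_p$. The invariants of degree $p$ include the $p$ sums $F_j=\sum y_w^p$ over the $\alpha$-orbits.

The fixed locus of a nontrivial element consists of spaces $\mathbf P^{p-1}$. If the element is not diagonal, the $F_j$ have no common zero there. If it is diagonal, such a space has its coordinates indexed by an affine line $L$. Since $\alpha$ preserves no line, every monomial $y_{w_1}\cdots y_{w_p}$ with $w_j\in L$ not all equal and $\sum w_j=0$ is the restriction of an invariant. Any three points of $L$ support such a monomial. So a common zero of the invariants has at most two nonzero coordinates, and the $F_j$ leave finitely many possibilities.

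Thus $p-1$ general invariants of degree $p$ define a complete intersection $Y$ with finitely many fixed points and no coordinate point. A subgroup of order $p^2$ can fix only coordinate points, so the stabilizers on $Y$ have order $\le p$.

Put $n=p^2-1$, and let $(y_j)\in Y^n$ have stabilizer $C\ne1$. Let $g_1,\dots,g_n$ represent the nontrivial cosets of $C$. Choose forms $s_j$ of degree $p$ with $s_j(y_j)\ne0$ and $s_j(g_jy_j)=0$. The sum of the translates of $s_1\otimes\dots\otimes s_n$ is nonzero at $(y_j)$. Hence a general invariant of degree $(p,\dots,p)$ misses all the fixed points. Each component of $Y^n$ contains one of these, so this invariant cuts out a CICY, on which $E_p$ acts freely. ∎

**5.2. Even forms.** Give $(\mathbf P^1)^m$ the coordinates $y_j=v_j/u_j$, and put
$$\varphi(t)=\prod_j(u_j+v_jt)=\sum_k e_kt^k.$$
An *even form* is a linear combination $h=\sum c_ke_{2k}$; odd forms are defined similarly.

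**Lemma 4.** — *A general even form defines a smooth hypersurface. For $m\ge2$, the total space of a general pencil of even forms has finitely many singular points.*

By Bertini's theorem it is enough to look at the base locus, where $\varphi$ is odd. There, up to a scalar, $\varphi=t^a\prod_{l=1}^r(1-z_lt^2)^{m_l}$, with $a$ odd and the $z_l$ distinct and nonzero. These points depend on $r$ parameters.

View $h$ as a linear form in $\varphi$. If it is singular at such a point, it vanishes on $\varphi$ divided by any one of its linear factors. It then kills the $r+1$ independent even polynomials $\varphi/t$ and $t\varphi/(1-z_lt^2)$. Both assertions follow by counting dimensions. ∎

**5.3. Proof of Theorem 2 in cases (c) and (d).** In case (c), let $\Delta$ be the graph with two vertices joined by $q\ge5$ edges. In case (d), let $\Delta=K_{p,q}$. Fix general coefficients $c_k$. For each vertex $x$, let $Y_x$ be the hypersurface $h=0$ in the variables $y_{x,e}$, one for each edge $e$ at $x$. Define $X_\varepsilon\subset\prod Y_x$ by
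$$y_{x,e}\,y_{x',e}=\varepsilon\qquad\text{for each edge }e=xx',$$
that is, $vv'=\varepsilon uu'$. For $\varepsilon\ne0$, it is cut out by one multilinear equation per vertex in a product of lines indexed by the edges.

*Smoothness.* Setting some variables equal to zero in $h$ gives the same form in fewer variables, and $h(0)\ne0$. By Lemma 4, the coordinates which vanish at a point of $X_0$ are therefore part of a local coordinate system on $\prod Y_x$. If only $y$ vanishes on an edge, its equation reads $y=\varepsilon/y'$, with $1/y'$ holomorphic. If both vanish, it reads $yy'=\varepsilon$. By compactness, $X_\varepsilon$ is a smooth CICY for small $\varepsilon\ne0$.

*Freeness.* Let $\iota$ change the signs of all the $y$'s. At a fixed point of $\iota$ on $X_\varepsilon$, exactly one coordinate on each edge is infinite, and the other is zero. The equation $h=0$ then requires an odd number of infinite coordinates at each vertex. This is impossible, since $\Delta$ has an odd number of edges and an even number of vertices.

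The group $G$ is the product of $\langle\iota\rangle$ with a group of automorphisms of $\Delta$. In case (c) this is generated by the exchange of the vertices and a cyclic permutation of the edges. In case (d) it is generated by cyclic permutations of the two sides. It suffices to check that these automorphisms have no fixed point on $X_0$.

At a point fixed by a cyclic permutation, the coordinates at each fixed vertex are equal, and hence nonzero. The opposite coordinates vanish, so all the coordinates at some vertex vanish. This contradicts $h(0)\ne0$. A point fixed by the exchange has $y=y'=0$ on every edge, and is excluded for the same reason.

*The fundamental group.* In case (c), $X_\varepsilon$ is a smooth ample divisor in a smooth ample divisor of $(\mathbf P^1)^q$, so it is simply connected.

In case (d), take $q>p$. We may replace $X_\varepsilon$ by a general CICY $X$ with the same diagram. Arrange the variables in a $p\times q$ matrix, with one equation for each row and each column. Project $X$ onto the product $T$ of the hypersurfaces defined by the last $p-2$ rows. The base $T$ is simply connected. In a general fibre the column equations identify the first two rows, so this fibre is of the type just treated, and is simply connected.

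At a point of $X$, let $(a_j)$ and $(b_j)$ be the derivatives of the first two row equations. Let $(a'_j,b'_j)$ be the derivatives of the $j$-th column equation along those two rows. If the point is critical, either some $(a'_j,b'_j)$ is zero, or the vectors $(a_jb'_j)$ and $(b_ja'_j)$ are linearly dependent. These derivatives vary freely with the equations, so the critical locus has codimension $\ge2$ in $X$.

Let $T^0\subset T$ be the open set over which the projection is smooth, and $X^0$ its inverse image. Then $\pi_1(X^0)=\pi_1(T^0)$ is normally generated by loops around divisors of $T$. The projection is submersive at some point above the general point of each such divisor, so these loops die in $X$. Hence $\pi_1(X)=1$. ∎

**5.4. Proof of Theorem 2 in cases (a) and (b).** I modify 5.1, using a pencil $\langle s_0,s_1\rangle$ in place of $s$.

For $\Omega=(\mathbf Z_p)^k$, let $Y$ be defined by $p^{k-1}-1$ general combinations of the $x_\chi^p$, and let $s_0,s_1$ be two more.

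For $\Omega=\mathbf Z_{2q}$, acting on $(\mathbf P^1)^q$ by the sign change and cyclic permutation, let $Y$ be defined by a general odd form, and let $s_0,s_1$ be general even forms. Since $q$ is odd, $y\mapsto1/y$ exchanges odd and even forms, so Lemma 4 applies to both.

In each case $Y$ is a smooth Fano variety with finitely many fixed points, at which $s_0\ne0$. The total space $Y'\subset Y\times\mathbf P^1$ of the pencil is smooth. In the first case this is Bertini's theorem. In the second, choosing the odd form first gives smoothness away from the even base locus. Choosing the pencil first gives smoothness away from the odd base locus, by Lemma 4. These two loci are disjoint.

Being birational to $Y$, the variety $Y'$ is simply connected. Let $G$ act on $Y'^n$ as in 5.1, with $n\ge4$. Let $X$ be the zero locus of a general symmetric multilinear form on $(\mathbf P^1)^n$. These forms have no base point, so $X$ is a smooth CICY which misses the finitely many fixed points.

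Finally, I use the Lefschetz theorem of [G-M, Part II, 1.1]. For a morphism from a connected smooth projective variety to projective space, with fibres of constant dimension over an image of dimension $\ge3$, the inverse image of a hyperplane has the same fundamental group as the variety. Applied to $Y'^n\to(\mathbf P^1)^n$, it gives $\pi_1(X)=1$. ∎

## 6. Some comments

Restrictions on free actions on subvarieties of a single projective space go back to Browder and Katz [B-K], and Hua [H] classified the actions on intersections of four quadrics in $\mathbf P^7$. The closest earlier work is [Br1], which treats the 7890 standard threefold configurations; Gray and Wang [G-W] treat other presentations of these threefolds. Theorem 1 applies to every presentation, and also to singular models.

Induced actions, as in 5.1, are used in [Br1]. The threefold with group $(\mathbf Z_2)^2\times\mathbf Z_5$ is due to Candelas and Davies [C-D], who also consider the configuration attached to $K_{3,3}$. The first example of type (d) is a sevenfold in $(\mathbf P^1)^{15}$, with group $\mathbf Z_{30}$.

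I have not decided when $X$ can be smooth in the remaining cases: (a) with $\Omega=E_p$, (b) with $|G|$ odd and larger than $pq$, and (c) with $p$ odd. One should expect exceptions. By §4, the group $(\mathbf Z_5)^2\times\mathbf Z_2$ can act only in dimension 3, and it is absent from Braun's list.

Theorem 1 does not classify the fundamental groups of all Calabi-Yau manifolds. It excludes $\mathfrak S_3$ and $\mathrm{SL}_2(\mathbf F_3)$, which do occur for other threefolds ([D], [Br2]). I do not know whether a compact manifold with holonomy $\mathrm{SU}(d)$ can have a non-solvable fundamental group. If one exists, it cannot be obtained from a linear action on a CICY.
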